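\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tR}{\tilde{\mathbb{R}}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}_2}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\SWF}{\mathit{SWF}}
\newcommand{\Hty}{\mathcal{H}}
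\newcommand{\B}{\mathcal{B}}

\title[The limit of the $10/8$-inequality with AR boundary]{ON THE LIMIT OF THE $10/8$-INEQUALITY FOR SPIN $4$-MANIFOLDS WITH AR HOMOLOGY SPHERE BOUNDARY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hakamada showed that a spin filling of an almost-rational plumbed homology sphere (AR homology sphere) satisfies the $10/8+4$-inequality of Hopkins--Lin--Shi--Xu, shifted by $\bar\mu$, up to a loss of one in $b^+$. We sharpen this result. For every value of the signature, we find the best inequality in terms of $\bar\mu$ and $\delta$ that follows from the existence of the relative Bauer--Furuta map. Using the graded root, we remove the loss under explicit conditions in seven of the eight congruence classes. For the opposite orientation we obtain bounds exceeding the closed one, and we extend the inequality to all rational homology spheres plumbed from spheres. As applications, we find new sharp bounds for $\pm\Sigma(2,3,7)$ and $\pm\Sigma(2,3,11)$, and we show that the simple type conjecture would improve the $10/8+4$-inequality.
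\end{abstract}

\maketitle

\section{Introduction}

For a smooth, compact, oriented, spin $4$-manifold $X$, put
\[
p=-\tfrac18\sigma(X),\qquad q=b^+(X).
\]
If $X$ is closed and $p>0$, then its intersection form is $p(-E_8)\oplus qH$, where $H$ is the hyperbolic plane and $p=2k$ is even. The $11/8$-conjecture predicts $q\ge 3k$. Furuta \cite{Fur01} proved $q\ge 2k+1$ by extracting from the Seiberg--Witten equations a $\Pin(2)$-equivariant stable map $S^{k\HH}\to S^{q\tR}$ of degree one on the fixed points. Hopkins--Lin--Shi--Xu \cite{HLSX22} showed that such a map exists exactly when $q\ge Q(k)$, where $Q(1)=3$ and, for $k\ge2$,
\[
Q(k)=\begin{cases}
2k+2 & \text{if } k\equiv 1,2,5,6 \pmod 8,\\
2k+3 & \text{if } k\equiv 3,4,7 \pmod 8,\\
2k+4 & \text{if } k\equiv 0 \pmod 8.
\end{cases}
\]

Now let $X$ be a \emph{spin filling} of a spin rational homology sphere $(Y,\s)$, that is, let $\partial X=(Y,\s)$ as spin manifolds. Furuta's map is then replaced by a morphism
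\begin{equation}\label{eq:BF}
S^{\frac p2\HH}\longrightarrow \Sigma^{q\tR}\SWF(Y,\s)
\end{equation}
to the Seiberg--Witten Floer spectrum. It is \emph{admissible}, meaning that it has degree $\pm1$ on the fixed points. Manolescu \cite{Man14} and Lin \cite{Lin15} derived inequalities from \eqref{eq:BF} using $K$-theory and $KO$-theory.

Suppose that $Y$ is an AR homology sphere, oriented as the boundary of its negative definite plumbing. Let $\bar\mu$ and $\delta$ be the Neumann--Siebenmann and Fr{\o}yshov invariants of $(Y,\s)$. Then
\[
k=\tfrac12(p+\bar\mu)\qquad\text{and}\qquad n=\delta+\bar\mu\ge0
\]
are integers. Using the computation of $\SWF(Y,\s)$ by Dai--Sasahira--Stoffregen \cite{DSS}, Hakamada \cite[Theorem 1.1]{Hak26} proved for $k\ge2$ that $q\ge Q(k)$ if $n=0$, and that $q\ge Q(k)-1$ if $n>0$. This is stronger than the earlier bounds of Lin \cite{Lin15} and Ue \cite{Ue22} for Seifert spaces.

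Our first result replaces the dichotomy between $n=0$ and $n>0$ by the optimal one.

\begin{theorem}\label{thm:main}
Let $X$ be a spin filling of a spin AR homology sphere $(Y,\s)$ with $k\ge1$. Set
\[
\tau(k)=\begin{cases}
k-1&\text{if } k\equiv4\pmod 8,\\
3&\text{if } k\equiv 1\pmod 8\text{ and } k>1,\\
1&\text{otherwise.}
\end{cases}
\]
Then
\[
q\ge\begin{cases} Q(k)&\text{if } n<\tau(k),\\ Q(k)-1&\text{if } n\ge\tau(k).\end{cases}
\]
If $(Y,\s)$ is of projective type, then this inequality is necessary and sufficient for the existence of an admissible morphism \eqref{eq:BF}.
\end{theorem}

Projective type is recalled below. For each $n\geq1$, the Brieskorn sphere $\Sigma(2n+1,4n+1,4n+3)$ is of projective type with $\bar\mu=0$ and $\delta=n$ \cite[Theorem 8.9]{Sto17}. Thus no better bound in terms of $k$ and $n$ follows from the existence of \eqref{eq:BF}. This is the sense in which $Q(k)$ is the limit for closed manifolds.

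Finer invariants of $Y$ give more. The graded root of $(Y,\s)$ is a tree with an involution, whose fixed vertices form a half-line called the \emph{stem}. We measure heights from the top of the stem, giving each edge length one. The highest vertices then have height $n$. For $1\le h\le n$, let $m_h$ be the least $m\geq0$ such that the downward path from some vertex of height $h$ reaches the stem at height $-m$. For $h>n$, put $m_h=\infty$. The sequence $m_1\le m_2\le\cdots$ encodes the monotone subroot of Dai--Manolescu \cite{DM19}. \emph{Projective type} means that $m_h=0$ for all $h\le n$.

\begin{theorem}\label{thm:root}
Let $X$ be a spin filling of a spin AR homology sphere $(Y,\s)$ with $k\ge1$. Then $q\ge Q(k)-1$, and $q\ge Q(k)$ under the condition in the middle column of the following table. Under the condition in the right column, there is an admissible morphism \eqref{eq:BF} with $q=Q(k)-1$.
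\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 & q\ge Q(k) & Q(k)-1\text{ is unobstructed}\\ \hline
k=1\text{, or } k\equiv2,3\pmod 4 & m_1\ge1 & m_1=0\\
k\equiv4\pmod 8 & m_{k-1}\ge2 & m_{k-1}\le1\\
k\equiv1\pmod 8,\ k>1 & n\le2 & m_3=0\\
k\equiv5\pmod 8 & n\le 2\text{ and } m_1\ge1 & m_1=0\\
k\equiv0\pmod 8 & n=0 & m_1\le k-3
\end{array}
\]
\end{theorem}

For the opposite orientation, the bound for closed manifolds can be exceeded.

\begin{theorem}\label{thm:reverse}
Let $(Y,\s)$ be a spin AR homology sphere, and let $X$ be a spin filling of $-Y$ with $p-\bar\mu(Y,\s)=2k\ge2$. Then $q\ge Q(k)$. Moreover, $q\ge Q(k)+1$ in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $k=1$ or $k\equiv2,3\pmod4$, and $m_1=0$;
\item $k\equiv4\pmod8$ and $m_2\le k-2$.
\end{enumerate}
For these values of $k$, if the condition on the root fails, then there is an admissible morphism $\Sigma^{\frac p2\HH}\SWF(Y,\s)\to S^{Q(k)\tR}$.
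\end{theorem}

Proposition~\ref{prop:sum} gives the corresponding improvement of \cite[Theorem 1.2]{Hak26} for connected sums. We can also drop the AR hypothesis. Let $\Gamma$ be a plumbing forest of spheres with nondegenerate intersection form, and let $Y_\Gamma$ be the associated rational homology sphere. Call a set $I$ of vertices \emph{bad} if lowering the weights on $I$ by any sufficiently large amount makes every component negative definite and rational. Put
\[
\epsilon(\Gamma)=\min\{|I| : I\text{ is bad}\}-b^+(\Gamma).
\]
A negative definite tree is almost-rational exactly when $\epsilon(\Gamma)\le1$.

\begin{theorem}\label{thm:plumbed}
Every spin filling of $(Y_\Gamma,\s)$ with $p+\bar\mu(Y_\Gamma,\s)=2k\ge2$ satisfies
\[
q\ge Q(k)-\epsilon(\Gamma).
\]
If $\Gamma$ is negative definite and $\epsilon(\Gamma)\ge1$, then the inequality is strict for all sufficiently large $k\equiv4\pmod 8$.
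\end{theorem}

The proof of Theorem~\ref{thm:plumbed} is a variant of the orbifold method of Fukumoto--Furuta \cite{FF00} and Saveliev \cite{Sav02}. Ue \cite{Ue24,Ue26} has used that method to estimate Manolescu's $\kappa$-invariant, including for plumbed manifolds that are not AR.

In the first cases where our bounds are new, they are attained by $4$-manifolds.

\begin{corollary}\label{cor:geography}
Consider spin fillings with intersection form $p(-E_8)\oplus qH$.
\begin{enumerate}[label=(\roman*)]
\item Let $1\le k\le4$. For $\Sigma(2,3,11)$ with $p=2k$, and for $\Sigma(2,3,7)$ with $p=2k-1$, such a filling exists if and only if $q\ge3k-1$.
\item Let $1\le k\le3$. For $-\Sigma(2,3,11)$ with $p=2k$, and for $-\Sigma(2,3,7)$ with $p=2k+1$, such a filling exists if and only if $q\ge3k+1$.
\end{enumerate}
\end{corollary}

For $k=4$ in (i), the bound of \cite{Hak26} is $q\ge10$. For $k=3$ in (ii), the $KO$-theoretic bound of \cite{Lin15} is $q\geq 9$. Our argument also has a consequence for closed manifolds.

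\begin{corollary}\label{cor:simple}
Let $X$ be a closed spin $4$-manifold with $b_1(X)=0$, $\sigma(X)=-16k$ and $b^+(X)=2k+3$, where $k\equiv4\pmod8$. Then the Seiberg--Witten invariant of the spin structure is an odd multiple of $2^{k-3}$, and $X$ is not of simple type. Hence the simple type conjecture implies $q\ge2k+4$ for closed spin manifolds with $0<k\equiv0\pmod4$. In particular, it implies the $11/8$-conjecture in signature $-64$.
\end{corollary}

The proof in \cite{Hak26} composes \eqref{eq:BF} with a \emph{spectrum cap}, a morphism from $\SWF(Y,\s)$ to a representation sphere. We start from the same cap and determine which maps lift through it. The answer depends only on the underlying $S^1$-equivariant map, which is a stable cohomotopy class on $\CP^{2k-1}$. We study these classes using the Mahowald line of \cite{HLSX22}, Schmidt's computation of $\Pin(2)$-equivariant $KO$-theory \cite{Sch03}, and a Chern character argument of the kind used in \cite{BF04,HLSX22}.

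\begin{remark}
Optimality always refers to the existence of admissible morphisms; we do not prove an inequality of $11/8$-type. The criterion in Theorem~\ref{thm:main} is complete for all $k\geq1$. For roots that are not of projective type, the two conditions in Theorem~\ref{thm:root} are complementary in the first two rows, and in the last row once $k$ is large. We do not know whether the bound $Q(k)-1$ can be improved in the cases that the table leaves open.
\end{remark}

\section{Relative Bauer--Furuta Invariant and Furuta--Mahowald Classes}

\subsection{Admissible morphisms}
Let $G=\Pin(2)$ and $T=S^1\subset G$. We work stably with respect to $\R,\tR,\HH$ for $G$, and with respect to $\R,\C$ for $T$. We write $[-,-]^G$ and $[-,-]^T$ for stable homotopy classes, and $\pi^r$ for stable cohomotopy. The inclusions of $S^0$ into $S^{\tR}$, $S^{\HH}$ and $S^{\C}$ are denoted by $a$, $b$ and $u$.

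\begin{theorem}[{\cite{Man03,Man14}}]\label{thm:BF}
A spin cobordism $X$ between spin rational homology spheres $(Y_0,\s_0)$ and $(Y_1,\s_1)$ gives an admissible morphism
\[
\Sigma^{\frac p2\HH}\SWF(Y_0,\s_0)\longrightarrow\Sigma^{q\tR}\SWF(Y_1,\s_1).
\]
\end{theorem}

As usual, one first arranges $b_1(X)=0$ by spin surgery on loops, which changes neither $p$ nor $q$.

The cofiber sequence $G/T_+\to S^0\to S^{\tR}$ and the Wirthm\"uller isomorphism give, for a $G$-spectrum $V$, an exact sequence
\begin{equation}\label{eq:transfer}
[V,S^r]^T\xrightarrow{\ \tr\ }[V,S^{r\tR}]^G\xrightarrow{\ a\ }[V,S^{(r+1)\tR}]^G\xrightarrow{\ \res\ }[V,S^{r+1}]^T.
\end{equation}
For $r\ge1$, the cofiber sequence $S(N\C)_+\to S^0\to S^{N\C}$ gives
\begin{equation}\label{eq:CP}
[S^{N\C},S^{r+1}]^T\cong[S(N\C)_+,S^r]^T=\pi^r(\CP^{N-1}).
\end{equation}
Multiplication by $u$ corresponds to restriction to a hyperplane. For $N\le0$ the left side vanishes, and we read $\CP^{N-1}$ as the empty set.

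\subsection{Furuta--Mahowald classes}
For $k,r\ge1$, a \emph{Furuta--Mahowald class of level $(k,r)$} is an admissible morphism $\gamma\colon S^{k\HH}\to S^{r\tR}$. Admissibility is equivalent to $\gamma b^k=\pm a^r$ \cite[Proposition 4.2]{Hak26}. So such a class exists if and only if $a^r$ vanishes on $S(k\HH)$. By \cite[Theorem 1.21]{HLSX22}, and by \cite{Fur01} and the K3 surface when $k=1$, this happens if and only if $r\ge Q(k)$. We write $Q=Q(k)$ when $k$ is understood.

\begin{definition}
Let $\B(k)\subset\pi^{Q-1}(\CP^{2k-1})$ be the set of classes $\res\gamma$, where $\gamma$ is a Furuta--Mahowald class of level $(k,Q)$. Let $F_{h,m}\subset\pi^{Q-1}(\CP^{2k-1})$ be the subgroup of classes that vanish on $\CP^{2k-1-h}$ and extend over $\CP^{2k-1+m}$.
\end{definition}

\begin{lemma}\label{lem:transfer}
A class $x$ lies in $\B(k)$ if and only if $\tr x=\pm a^{Q-1}|_{S(k\HH)}$. In particular, $0\notin\B(k)$.
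\end{lemma}

\begin{proof}
Put $r=Q-1$, and consider the following diagram, whose rows are cofiber sequences.
\[
\begin{tikzcd}[column sep=small]
S(k\HH)_+\ar[r]\ar[d,"x"]&S^0\ar[r]\ar[d,"\pm a^r"]&S^{k\HH}\ar[r]\ar[d,"\gamma"]&\Sigma S(k\HH)_+\ar[d,"\Sigma x"]\\
G/T_+\wedge S^{r\tR}\ar[r]&S^{r\tR}\ar[r]&S^{(r+1)\tR}\ar[r]&\Sigma G/T_+\wedge S^{r\tR}
\end{tikzcd}
\]
The left square expresses the condition on $\tr x$. The middle square says that $\gamma$ is admissible. The right square says that $\res\gamma=\pm x$ under \eqref{eq:CP}. Either of the first two squares can be completed to a map of cofiber sequences, which proves the equivalence. The last assertion follows from the minimality of $Q$.
\end{proof}

\section{Seiberg--Witten Floer Stable Homotopy Type of AR Homology Spheres}

\subsection{A model for the local equivalence class}
Fix a spin AR homology sphere $(Y,\s)$, and write $h(v)$ for the height of a vertex $v$ of its graded root. The involution freely permutes the components of the complement of the stem. Choose one component $\Lambda$ from each pair, and let $-m(\Lambda)$ be the height of the stem vertex adjacent to it. Let $\Hty_\Lambda$ be the union of the spheres $S^{h(v)\C}$, $v\in\Lambda$, glued by the standard inclusions along the edges of $\Lambda$. It contains $S^{-m(\Lambda)\C}$. All of these become spaces after suspension by a large multiple of $\HH$.

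\begin{theorem}[{\cite[Theorem 1.2, Section 7.1]{DSS}; see also \cite[Section 3.1]{Hak26}}]\label{thm:DSS}
The spectrum $\Sigma^{\frac{\bar\mu}2\HH}\SWF(Y,\s)$ is equivalent to the spectrum $\Hty$ obtained from $S^0$ by attaching each $G_+\wedge_T\Hty_\Lambda$ along the map $G_+\wedge_TS^{-m(\Lambda)\C}\to S^0$ adjoint to $u^{m(\Lambda)}$.
\end{theorem}

Let $Z$ be obtained from $S^0$ by attaching $G_+\wedge_TS^{h\C}$ along $G_+\wedge_TS^{-m_h\C}$ in the same way, for each $1\le h\le n$.

\begin{lemma}\label{lem:model}
There are admissible morphisms $Z\to\Hty$ and $\Hty\to Z$.
\end{lemma}

\begin{proof}
Both morphisms are the identity on $S^0$. For the first, send $S^{h\C}$ to the sphere of a vertex of height $h$ that realizes $m_h$. For the second, let $h$ be the maximal height in $\Lambda$. The standard inclusions define a map $\Hty_\Lambda\to S^{h\C}$. If $h\le0$, compose it with the inclusion into $S^0$. If $h\ge1$, compose it with $S^{h\C}\to Z$; this respects the attaching maps because $m(\Lambda)\ge m_h$. Extend these $T$-maps $G$-equivariantly.
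\end{proof}

\subsection{Lifting through the spectrum cap}

\begin{proposition}\label{prop:criterion}
Let $k\ge1$ and $q\geq0$.
\begin{enumerate}[label=(\roman*)]
\item An admissible morphism $S^{k\HH}\to\Sigma^{q\tR}Z$ exists if $q\ge Q$, and does not exist if $q\le Q-2$. For $q=Q-1$, it exists if and only if $\B(k)$ meets $\sum_{h=1}^nF_{h,m_h}$.
\item If there is an admissible morphism $\Sigma^{k\HH}Z\to S^{q\tR}$, then $q\ge Q$. For $q=Q$, it exists if and only if some $x\in\B(k)$ has the following property: for each $1\le h\le n$, the restriction of $x$ to $\CP^{2k-1-m_h}$ extends over $\CP^{2k-1+h}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $C_h$ be the cofiber of $u^{h+m_h}\colon S^{-m_h\C}\to S^{h\C}$, and put $C=\bigvee_hC_h$. Let $c\colon C\to S^1$ be given on $C_h$ by the composite $C_h\to\Sigma S^{-m_h\C}\to S^1$ of the connecting map and $\Sigma u^{m_h}$. Then $Z$ is the cofiber of the composite $G_+\wedge_T\Sigma^{-1}C\to G/T_+\to S^0$. We obtain a square
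\[
\begin{tikzcd}
Z\ar[r]\ar[d]&G_+\wedge_TC\ar[d,"G_+\wedge_Tc"]\\
S^{\tR}\ar[r]&\Sigma G/T_+.
\end{tikzcd}
\]
It is homotopy cartesian, since both rows have fiber $S^0$. The left vertical map is admissible; it is the spectrum cap. Composition with $S^0\to Z\to S^{\tR}$ proves the first two assertions.

Let $q=Q-1$. By the square and the Wirthm\"uller isomorphism, a morphism $\gamma\colon S^{k\HH}\to S^{Q\tR}$ lifts to $\Sigma^{q\tR}Z$ if and only if $\res\gamma$ lies in the image of
\[
c_*\colon\bigoplus_h[S^{2k\C},\Sigma^qC_h]^T\longrightarrow[S^{2k\C},S^Q]^T.
\]
A lift is admissible exactly when $\gamma$ is. By \eqref{eq:CP}, the image of $[S^{2k\C},\Sigma^qC_h]^T$ in $[S^{2k\C},\Sigma^QS^{-m_h\C}]^T$ is the kernel of the restriction
\[
\pi^q(\CP^{2k-1+m_h})\longrightarrow\pi^q(\CP^{2k-1-h}).
\]
Multiplication by $u^{m_h}$ maps this kernel onto $F_{h,m_h}$.

(ii) An admissible morphism restricts to an admissible $\gamma\colon S^{k\HH}\to S^{q\tR}$, so $q\ge Q$. By the definition of $Z$, such a $\gamma$ extends over $\Sigma^{k\HH}Z$ if and only if, for each $h$, the $T$-map $u^{m_h}\res\gamma$ extends from $S^{(2k-m_h)\C}$ to $S^{(2k+h)\C}$. Now apply \eqref{eq:CP}.
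\end{proof}

\section{Furuta--Mahowald Classes of Minimal Level}

\subsection{The Mahowald line}
The free $G$-space $E=S(\infty\HH)$ has one $G$-cell in each dimension not congruent to $3$ modulo $4$, and its skeleta satisfy $E^{4k-2}=S(k\HH)$. Let $\ell(r)$ be the largest $s$ such that $a^r$ vanishes on $E^s$. Since $a$ is nonequivariantly null, it annihilates every class pulled back from $E^{s+1}/E^s$. Therefore
\begin{equation}\label{eq:step}
\ell(r+1)\ge\ell(r)+1,\qquad\ell(0)=-1.
\end{equation}

Let $X(r)$ be the Thom spectrum of $-r\tR$ over $E/G$, and let $X(r)_s^t$ be its subquotient with cells in dimensions $s$ to $t$. Then
\[
[E^t/E^s,S^{r\tR}]^G=[X(r)_{s+1-r}^{t-r},S^0],
\]
and $\ell(r)-r$ is the function $\mathfrak L(r)$ of \cite{HLSX22}.

\begin{theorem}[{\cite[Theorem 2.4]{HLSX22}}]\label{thm:line}
For $i\ge0$, the function $\ell$ is given by
\[
\begin{array}{c|cccccccc}
r-8i&4&5&6&7&8&9&10&11\\ \hline
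\ell(r)-16i&4&5&7&8&9&11&12&17\ (i\text{ even}),\ 13\ (i\text{ odd}).
\end{array}
\]
\end{theorem}

Together with \eqref{eq:step}, this gives $\ell(2)\ge1$ and $\ell(3)\le3$.

\begin{lemma}\label{lem:extend}
Some element of $\B(k)$ extends over $\CP^{2k}$ if and only if $\ell(Q)\ge4k$.
\end{lemma}

\begin{proof}
The sphere $S^{(2k+1)\C}$ is the cofiber of $T_+\wedge S^{2k\C}\to S^{2k\C}$. So $\res\gamma$ extends over $\CP^{2k}$ if and only if $\gamma$ is nonequivariantly null. This holds if and only if $\gamma$ extends over the cofiber of $G_+\wedge S^{k\HH}\to S^{k\HH}$, which is also the cofiber of $E^{4k}_+\to S^0$. A class $\gamma$ with this property exists exactly when $a^Q$ vanishes on $E^{4k}$.
\end{proof}

\begin{proposition}\label{prop:easy}
Let $x\in\B(k)$.
\begin{enumerate}[label=(\roman*)]
\item If $k=1$ or $k\equiv2,3\pmod4$, then $x$ does not extend over $\CP^{2k}$.
\item If $k\equiv1\pmod8$ and $k>1$, then $x$ does not vanish on $\CP^{2k-3}$.
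\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) we have $\ell(Q)\le4k-1$ by Theorem~\ref{thm:line}, so Lemma~\ref{lem:extend} applies. In case (ii), suppose that $x$ vanishes on $\CP^{2k-3}$. By Lemma~\ref{lem:transfer}, $a^{Q(k)-1}$ then vanishes on $S((k-1)\HH)$. This is impossible because $Q(k-1)=Q(k)$.
\end{proof}

\subsection{Calculation of the degree for $k\equiv4\pmod8$}
In this subsection $k\equiv4\pmod8$, so $Q-1=2k+2$. Let $\theta$ be the standard representation of $T$, and also the associated line bundle on $\CP^N$. Put $z=c_1(\theta)$. For $x\in\pi^{2k+2}(\CP^N)$ with $N\ge k+1$, define $d(x)\in\Z$ by writing the Hurewicz image of $x$ as $d(x)z^{k+1}$. We use the letter $y$ both for $\theta+\theta^{-1}-2$ and for its Chern character $2\cosh z-2$.

\begin{lemma}\label{lem:series}
Write $z^{k+1}/\sinh z=\sum_i\phi_iy^i$. Then $\ord\phi_{k-1}=4-k$ and $\ord\phi_k=-k$.
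\end{lemma}

\begin{proof}
The classical expansion of $\operatorname{arcsinh}^2$ gives $z^2=y\,g(y/4)$, where
\[
g(w)=\sum_{i\ge1}\frac{(-1)^{i-1}2^{2i-1}}{i^2\binom{2i}{i}}\,w^{i-1}=1-\frac w3+\cdots.
\]
For $i\ge3$ we have $\ord\bigl(i^2\binom{2i}i\bigr)\le2\log_2i+1<2i-1$. Thus $g\in\Z_{(2)}[[w]]$ and $g\equiv1+w\pmod2$.

Put $r=k/2+1$, so that $r\equiv3\pmod4$. Write $g^r=\sum_s g_sw^s$; then $g_s\equiv\binom rs\pmod 2$. Since
\[
\frac{z^{k+1}}{\sinh z}=\frac1r\,\frac{d}{dy}z^{2r},
\]
we have $\phi_{i-1}=\frac ir\,4^{r-i}g_{i-r}$. The numbers $\binom r{r-2}$ and $\binom r{r-1}$ are odd, and $\ord k=2$. Taking $i=k$ and $i=k+1$ proves the lemma.
\end{proof}

Let $L$ be the fiber of $\psi^3-1\colon KO^\wedge_2\to KO^\wedge_2$. The unit $S^0\to L$ maps stable cohomotopy to $L$-cohomology.

\begin{lemma}\label{lem:div}
Let $x\in\pi^{2k+2}(\CP^N)$ with $k+1\le N\le2k+1$. If the image of $x$ in $L$-cohomology extends over $\CP^{2k+1}$, then $2^k$ divides $d(x)$.
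\end{lemma}

\begin{proof}
The extension gives a class in $K^{2k+2}(\CP^{2k+1})\otimes\Z_2$ that is fixed by the stable operation $\psi^3$. Its Chern character is therefore homogeneous, and so equals $\pm d(x)z^{k+1}$. Write this class as $f_0(y)+(\theta-1)f_1(y)$ with $f_0,f_1\in\Z_2[y]$. Comparing the parts that are odd in $z$ gives
\[
f_1(y)\sinh z\equiv\pm d(x)z^{k+1}\pmod{z^{2k+2}}.
\]
Hence $d(x)\phi_k\in\Z_2$, and Lemma~\ref{lem:series} applies.
\end{proof}

We need the following part of Schmidt's computation. Let $D$ and $K$ be the real representations of $G$ of dimension $1$ and $2$ on which $T$ acts with weights $0$ and $2$, with $D=\tR$. Put $A=K-1-D\in RO(G)$. Write $KO_G(-rD)=[S^0,S^{r\tR}\wedge KO_G]^G$.

\begin{theorem}[{\cite{Sch03}; see \cite[Theorems 2.13 and 2.16]{Lin15}}]\label{thm:Schmidt}
The $RO(G)$-module $M=KO_G(-2D)$ is generated by the image of $a^2$, and is isomorphic to $\Z[A]/(2A)$. The element $D$ acts on it by $-1$, and $\HH$ acts by $0$. The group $KO_G(-3D)$ is infinite cyclic, generated by the image of $a^3$. The $KO$-Euler classes of $8\tR$ and $2\HH$ are $8(1-D)$ and $K-2\HH+D+5$.
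\end{theorem}

These two Euler classes act on $M$ by $16$ and by $A+4$, respectively.

\begin{proposition}\label{prop:degree}
If $k\equiv4\pmod8$ and $x\in\B(k)$, then $\ord d(x)=k-3$.
\end{proposition}

\begin{proof}
We first compute the transfer $\tr\colon KO_T^2(\mathrm{pt})\to M$. Complexification identifies
\[
KO_T^2(\mathrm{pt})=\bigoplus_{i\ge1}\Z(\theta^i-\theta^{-i})=s\,\Z[y],\qquad s=\theta-\theta^{-1}.
\]
The element $A$ acts on this group by $y^2+4y$, so $s$ and $sy$ form a basis over $\Z[A]$. The transfer is $\Z[A]$-linear. Its image is the kernel of $a\colon M\to KO_G(-3D)$, which is $AM$.

The central element $-1\in G$ acts trivially on $\tR$. It therefore splits both groups into the parts where it acts on fibers by $+1$ and by $-1$, and the transfer preserves this splitting. All of $M$ lies in the first part, while $s$ lies in the second. Thus $\tr s=0$. It follows that $\tr(sy)$ generates $AM=A\,\mathbb F_2[A]$, so $\tr(sy)=A$. Since $A$ acts as $y^2$ modulo $2$, we obtain
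\begin{equation}\label{eq:KOtransfer}
\tr\Bigl(s\sum_ic_iy^i\Bigr)=\sum_{i\ge1}c_{2i-1}A^i.
\end{equation}

We now use Bott periodicity for $8\tR$ and $2\HH$. The image of $a^{2k+2}$ in $M$ is $16^{k/4}=2^k$. The kernel of the restriction of $M$ to $S(k\HH)$ is $(A+4)^{k/2}M$. Since $KO_T^3(\mathrm{pt})=0$, the $KO$-class of $x$ is the restriction to $S(k\HH)$ of some $sf(y)\in KO_T^2(\mathrm{pt})$, say with $f=\sum c_iy^i$. Lemma~\ref{lem:transfer} and \eqref{eq:KOtransfer} give
\[
\sum_{i\ge1}c_{2i-1}A^i\mp2^k=(A+4)^{k/2}\,e
\]
for some $e\in\Z[A]/(2A)$. The constant terms show that $e(0)=\mp1$. The coefficients of $A^{k/2}$ then show that $c_{k-1}$ is odd.

Finally, the Chern character on $\CP^{2k-1}$ gives $2f(y)\sinh z\equiv\pm d(x)z^{k+1}\pmod{z^{2k}}$. Hence $c_{k-1}=\pm\frac12d(x)\phi_{k-1}$, and the result follows from Lemma~\ref{lem:series}.
\end{proof}

\subsection{The case $k\equiv5\pmod8$}

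\begin{proposition}\label{prop:five}
If $k\equiv5\pmod8$, then $\B(k)$ does not meet $F_{2,1}$.
\end{proposition}

\begin{proof}
Put $l=k-1$ and $r=2l+3$, so that $r=Q(k)-1=Q(l)$. Suppose that $x\in\B(k)\cap F_{2,1}$. Let
\[
V=S(k\HH)/S(l\HH),\qquad P=V/T=\CP^{2l+1}/\CP^{2l-1}.
\]
The class $x$ is pulled back from some $\xi\in[V,S^r]^T=\pi^r(P)$.

The sphere $S^{l\HH}$ is the homotopy pushout of $S^0\leftarrow S(k\HH)_+\to V$. By Lemma~\ref{lem:transfer}, the maps $\pm a^r$ and $\tr\xi$ agree on $S(k\HH)_+$. They therefore define a Furuta--Mahowald class $\gamma'$ of level $(l,r)$ that restricts to $\tr\xi$ on $V$. Put $x'=\res\gamma'\in\B(l)$, and let $\partial\colon\pi^{r-1}(\CP^{2l-1})\to\pi^r(P)$ be the connecting map. Restriction to $T$ gives
\begin{equation}\label{eq:boundary}
\pm\partial x'=\res\tr\xi=\xi+\iota\xi,
\end{equation}
where $\iota$ is, up to sign, induced by the action of $j\in G$ on $P$.

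We pass to $L$-cohomology. Since $2l\equiv8\pmod{16}$, the definition of $L$ gives
\[
\pi_{2l-3}L=0,\qquad\pi_{2l-1}L=\Z/16,\qquad\pi_{2l}L=\Z/2,
\]
and multiplication by $\eta$ maps $\pi_{2l-1}L$ onto $\pi_{2l}L$. The cells of $P$ have dimensions $4l$ and $4l+2$. So $L^r(P)$ is a quotient of $\Z/16$, and the image of $\xi$ is given by an element $\alpha\in\pi_{2l-1}L$ on the top cell.

The top cell of $\CP^{2l+2}$ is attached to that of $\CP^{2l+1}$ by $\eta$. Since $x$ extends over $\CP^{2l+2}$, we have $\eta\alpha=0$, and so $\alpha$ is divisible by $2$. The automorphism $\iota$ acts on the cyclic $2$-group $L^r(P)$ by an odd integer. By \eqref{eq:boundary}, the image of $\partial x'$ lies in $4L^r(P)$, and is therefore killed by $4$.

Thus $4x'$ extends over $\CP^{2l+1}$ in $L$-cohomology, and $2^l$ divides $4d(x')$ by Lemma~\ref{lem:div}. This contradicts $\ord d(x')=l-3$, which holds by Proposition~\ref{prop:degree}.
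\end{proof}

\subsection{Existence results}
The next result is used only for the optimality statements with $k\equiv0,1\pmod8$. None of our inequalities depends on it.

\begin{theorem}[{\cite[Section 2, Step 5]{HLSX22}}]\label{thm:lock}
Let $i\ge1$, and localize at $2$. The restriction of $a^{8i+3}$ to $E^{16i+2}$ is pulled back from a class
\[
\omega\in[E^{16i+2}/E^{16i-3},S^{(8i+3)\tR}]^G=[X(8i+3)^{8i-1}_{8i-5},S^0].
\]
This class factors through a quotient $\Sigma^{8i-5}C\nu$ of $X(8i+3)^{8i-1}_{8i-5}$ with cells in dimensions $8i-5$ and $8i-1$. Its restriction to the bottom cell is $\{P^{i-1}h_1^3\}$.
\end{theorem}

Here $\{P^{i-1}h_1^3\}$ is four times a generator of the image of $J$ in $\pi_{8i-5}$.

\begin{proposition}\label{prop:exist}
The set $\B(k)$ meets
\begin{enumerate}[label=(\roman*)]
\item $F_{1,0}$ if $k=1$, $k\equiv2,3\pmod4$, or $k\equiv5\pmod8$;
\item $F_{k-1,1}$ if $k\equiv4\pmod8$;
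\item $F_{3,0}$ if $k\equiv1\pmod8$ and $k>1$;
\item $F_{1,k-3}$ if $k\equiv0\pmod8$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=Q-1$. We have $[G/T]\,a=0$, and $2-[G/T]$ acts nilpotently on a finite free complex. So $a^r|_{S(k\HH)}$ is killed by a power of $2$. It therefore suffices to solve $\tr x=\pm a^r$ in the given subgroup after localizing at $2$, since a suitable odd multiple of a solution is an integral solution.

We also use the following observation. Suppose that $a^r|_{S(k\HH)}$ is pulled back from a class $\omega$ on $E^{4k-2}/E^{4k-1-2h}$ with $a\omega=0$. By \eqref{eq:transfer}, $\omega$ is a transfer. Hence $a^r=\tr x$ for a class $x$ that vanishes on $E^{4k-1-2h}/T$, which is a skeleton of a cell structure on $\CP^{2k-1}$. By cellular approximation $x$ vanishes on $\CP^{2k-1-h}$, so $x\in\B(k)\cap F_{h,0}$.

(i) In these cases $\ell(r)\ge4k-3$, by Theorem~\ref{thm:line} and \eqref{eq:step}. So $a^r$ is pulled back from the single free cell $E^{4k-2}/E^{4k-3}$, and the observation applies with $h=1$.

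(ii) Here $\ell(Q)=4k+1$, so some $x\in\B(k)$ extends over $\CP^{2k}$ by Lemma~\ref{lem:extend}. It vanishes on $\CP^k$ because $\pi^{2k+2}(\CP^k)=0$.

(iii) Write $k=4i+1$, so $r=8i+3$, and take $\omega$ from Theorem~\ref{thm:lock}. By the observation with $h=3$, it suffices to show that $a\omega=0$. This class is a composite
\[
X(8i+4)_{8i-6}^{8i-2}\longrightarrow\Sigma^{8i-5}C\nu\longrightarrow S^0.
\]
For dimension reasons, the first map factors through the bottom cell $S^{8i-5}$. The resulting map to $S^{8i-5}$ factors through
\[
X(8i+4)_{8i-4}^{8i-2}\simeq S^{8i-4}\vee\Sigma^{8i-4}\R P^2.
\]
This splitting holds because $\HH$ and $4\tR$ give stably trivial bundles over $S(\HH)/G=\R P^2$. The group of maps from this wedge to $S^{8i-5}$ is killed by $4$, and $\{P^{i-1}h_1^3\}$ is divisible by $4$. Thus $a\omega=0$.

(iv) Write $k=4i$, so $r=8i+3$. By Theorem~\ref{thm:lock}, $a^r|_{S(k\HH)}$ is given by $\alpha=\{P^{i-1}h_1^3\}\in\pi_{2k-5}$ on the top free cell. That cell is the union of two $T$-cells, and collapsing onto either gives a map $\CP^{2k-1}\to S^{4k-2}$ of degree $\pm1$. Hence $\pm a^r=\tr x$, where $x\in F_{1,0}$ is given by $\alpha$ on the top cell of $\CP^{2k-1}$.

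It remains to extend $\alpha$ over $\Sigma^{-r}(\CP^{3k-4}/\CP^{2k-2})$. This spectrum has cells only in odd dimensions, from $2k-5$ to $4k-11$. By the Freudenthal theorem, it is the suspension spectrum of a complex $V$ with the same cells. Since $\pi_{2k-5}U\to\pi_{2k-5}O$ is an isomorphism, $\alpha$ is the image under $J$ of a map $S^{2k-5}\to U$. This map extends over $V$, because the even homotopy groups of $U$ vanish. Applying $J$ to the extension shows that $x\in F_{1,k-3}$.
\end{proof}

\section{$10/8$-type Inequalities}

\subsection{AR homology spheres}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
By Theorem~\ref{thm:DSS} and Lemma~\ref{lem:model}, an admissible morphism \eqref{eq:BF} exists if and only if there is an admissible morphism $S^{k\HH}\to\Sigma^{q\tR}Z$. Theorem~\ref{thm:BF} and Proposition~\ref{prop:criterion}(i) give $q\ge Q-1$. If equality holds, then some $x\in\B(k)$ can be written as $x=\sum_{h=1}^nx_h$ with $x_h\in F_{h,m_h}$.

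If $m_1\ge1$, then $x$ extends over $\CP^{2k}$. If $n\le2$, then $x$ vanishes on $\CP^{2k-3}$. If $n=0$, then $x=0$. So Propositions~\ref{prop:easy} and \ref{prop:five} and Lemma~\ref{lem:transfer} give a contradiction in every row except the second.

In the second row, $k\equiv4\pmod8$ and $m_{k-1}\ge2$. For $h\le k-2$, the class $x_h$ vanishes on $\CP^{k+1}$, so $d(x_h)=0$. For $h\ge k-1$, it extends over $\CP^{2k+1}$, so $2^k$ divides $d(x_h)$ by Lemma~\ref{lem:div}. Thus $2^k$ divides $d(x)$, contrary to Proposition~\ref{prop:degree}.

The right column follows from Propositions~\ref{prop:criterion}(i) and \ref{prop:exist}, since $F_{h,m}\subset F_{h,m'}$ for $m'\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<\tau(k)$, then $m_{\tau(k)}=\infty$, and the condition in the middle column of Theorem~\ref{thm:root} holds. If $n\ge\tau(k)$ and $(Y,\s)$ is of projective type, then $m_{\tau(k)}=0$, and the condition in the right column holds. For $q\ge Q(k)$, an admissible morphism exists by Proposition~\ref{prop:criterion}(i).
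\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Remove a ball from $X$ and regard it as a cobordism from $Y$ to $S^3$. We obtain an admissible morphism $\Sigma^{k\HH}Z\to S^{q\tR}$, so $q\ge Q$. Suppose that $q=Q$, and take $x$ as in Proposition~\ref{prop:criterion}(ii). In case (i), $x$ extends over $\CP^{2k}$, contrary to Proposition~\ref{prop:easy}(i). In case (ii), the restriction of $x$ to $\CP^{k+1}$ extends over $\CP^{2k+1}$, contrary to Lemma~\ref{lem:div} and Proposition~\ref{prop:degree}.

Conversely, let $k$ be as in (i) and suppose that $m_1\ge1$. An element of $\B(k)\cap F_{1,0}$ vanishes on every $\CP^{2k-1-m_h}$, so it satisfies Proposition~\ref{prop:criterion}(ii). Now let $k$ be as in (ii) and suppose that $m_2\ge k-1$. An element of $\B(k)\cap F_{k-1,1}$ satisfies the condition for $h=1$ because it extends over $\CP^{2k}$. It satisfies the condition for $h\ge2$ because it vanishes on $\CP^k$. Both elements exist by Proposition~\ref{prop:exist}.
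\end{proof}

\subsection{Connected sums of AR homology spheres}

\begin{proposition}\label{prop:sum}
Let $Y_0,\dots,Y_r$ be spin AR homology spheres, and let $t$ be the number of indices $i\ge1$ with $n(Y_i)>0$. Let $X$ be a spin filling of $Y_0\#\cdots\#Y_r$ with $p+\sum_i\bar\mu(Y_i)=2k\ge2$. Then $q+t\ge Q(k)-1$. If $Y_0$ satisfies the condition in the middle column of Theorem~\ref{thm:root}, then $q+t\ge Q(k)$.
\end{proposition}

\begin{proof}
The Floer spectrum of the connected sum is the smash product of those of the summands \cite[Theorem 3.19]{DSS}. So we have an admissible morphism $S^{k\HH}\to\Sigma^{q\tR}\bigwedge_iZ(Y_i)$. If $n(Y_i)=0$, then $Z(Y_i)=S^0$. For the remaining $i\ge1$, apply the cap $Z(Y_i)\to S^{\tR}$, as in \cite[Section 4.2]{Hak26}. This gives an admissible morphism $S^{k\HH}\to\Sigma^{(q+t)\tR}Z(Y_0)$, to which the proof of Theorem~\ref{thm:root} applies.
\end{proof}

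\subsection{General plumbed homology spheres}
Let $W_\Gamma$ be the boundary connected sum of the plumbings along the components of $\Gamma$. Spin structures on $Y_\Gamma$ correspond to \emph{Wu classes}, that is, characteristic elements $w=\sum_v w_v[v]$ of $H_2(W_\Gamma)$ with $w_v\in\{0,1\}$. The number $\bar\mu=\frac18(\sigma(W_\Gamma)-w^2)$ depends only on the spin $3$-manifold \cite{Neu80}.

\begin{proof}[Proof of Theorem~\ref{thm:plumbed}]
Choose a bad set $I$ of minimal size and a large even integer $N$. At each $v\in I$, lower the weight by $N$ and attach a chain $c_1,\dots,c_N$ with weights $-1,-2,\dots,-2$, where $c_1$ is adjacent to $v$. The resulting graph $\tilde\Gamma$ blows down to $\Gamma$. Hence $Y_{\tilde\Gamma}=Y_\Gamma$ and $b^+(\tilde\Gamma)=b^+(\Gamma)$.

A Wu class $w$ of $\Gamma$ extends to one of $\tilde\Gamma$ by setting $w_{c_i}=0$ for odd $i$ and $w_{c_i}=1-w_v$ for even $i$. The two graphs have the same number of Wu classes, so every Wu class of $\tilde\Gamma$ arises in this way. In particular, the Wu class $\tilde w$ of $\s$ is supported on the forest $\Gamma'$ obtained by deleting the vertices $c_1$. Every component of $\Gamma'$ is negative definite and rational.

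The complement $W$ of $W_{\Gamma'}$ in $W_{\tilde\Gamma}$ is a cobordism from $Y_{\Gamma'}$ to $Y_\Gamma$ with $|I|$ two-handles. It misses the spheres in $\tilde w$. So it has a spin structure extending $\s$, whose restriction $\s'$ to $Y_{\Gamma'}$ has Wu class $\tilde w$. Additivity of the signature gives
\[
b^+(W)=b^+(\Gamma),\qquad b^-(W)=\epsilon(\Gamma),\qquad\bar\mu(Y_\Gamma,\s)-\bar\mu(Y_{\Gamma'},\s')=\tfrac18\sigma(W).
\]
Thus $X\cup(-W)$ is a spin filling of $(Y_{\Gamma'},\s')$ with the same value of $k$, and with $b^+=q+\epsilon(\Gamma)$. The graded root of a rational graph consists of its stem alone \cite[Theorem 6.3]{Nem05}. So all summands of $Y_{\Gamma'}$ have $n=0$, and Proposition~\ref{prop:sum} gives $q+\epsilon(\Gamma)\ge Q(k)$.

If $\Gamma$ is negative definite and $I$ is nonempty, carry out the construction at all but one of the vertices of $I$. Then $b^-(W)=\epsilon(\Gamma)-1$. One component of $\Gamma'$ is almost-rational, with boundary $Y_0$, and the others are rational. Proposition~\ref{prop:sum} gives $q+\epsilon(\Gamma)-1\ge Q(k)$ whenever $k\equiv4\pmod8$ and $k\ge n(Y_0)+2$.
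\end{proof}

\section{Applications}

\subsection{Spin fillings of Brieskorn spheres}

\begin{proof}[Proof of Corollary~\ref{cor:geography}]
The spheres $\Sigma(2,3,11)$ and $\Sigma(2,3,7)$ have $(\bar\mu,\delta)=(0,1)$ and $(1,0)$, respectively. Both have $n=1$ and $m_1=0$. Since $Q(k)=3,6,9,11$ for $k=1,2,3,4$, Theorem~\ref{thm:main} gives the lower bounds in (i), and Theorem~\ref{thm:reverse} gives those in (ii).

The Milnor fibers bounded by $\Sigma(2,3,11)$ and $\Sigma(2,3,7)$ have intersection forms $2(-E_8)\oplus2H$ and $-E_8\oplus2H$. Both embed in the K3 surface, with complements having forms $H$ and $-E_8\oplus H$; see \cite{Man14}. Connected sums of these four manifolds with copies of K3 and $S^2\times S^2$ realize all the stated forms.
\end{proof}

\begin{example}
Let $Y=\Sigma(5,8,13)$. By \cite{CK14}, its graded root is formed from the sublevel sets of a step function starting at $0$. This function increases by $1$ at each element $s\le311$ of the semigroup $\langle40,65,104\rangle$, and decreases by $1$ at each $311-s$. Its minimum is $-23$, and its successive extreme values around the center of symmetry are $-23,-21,-22,-21,-23$. Hence $n=1$ and $m_1=1$.

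Theorem~\ref{thm:root} gives $q\ge Q(k)$ for every $k\ge1$ not divisible by $8$, whereas \cite{Hak26} gives $q\ge Q(k)-1$. When $8$ divides $k$, an admissible morphism with $q=Q(k)-1$ exists. So the limit of the method is known for all $k\geq1$ in this example too.
\end{example}

\subsection{Closed manifolds and simple type}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
The Bauer--Furuta invariant of $X$ is a Furuta--Mahowald class of level $(k,Q(k))$, so it determines an element $x\in\B(k)$. By \cite{BF04}, the Seiberg--Witten invariant of the spin structure is $\pm d(x)$. This is an odd multiple of $2^{k-3}$ by Proposition~\ref{prop:degree}. The moduli space has dimension $4k-b^+(X)-1=2k-4>0$, so $X$ is not of simple type.

Surgery on loops reduces the remaining assertions to the case $b_1=0$. The simple type conjecture then excludes $q=Q(k)=2k+3$ for $k\equiv4\pmod8$, while $Q(k)=2k+4$ for $k\equiv0\pmod8$. For $k=4$ the resulting bound is $q\ge12=3k$.
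\end{proof}

The invariant in Corollary~\ref{cor:simple} is even, in agreement with Baraglia's computation of the mod $2$ invariants of spin structures \cite{Bar23}.

\end{document}
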